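# Phylogenetic G-models are toric: a proof by cutting one edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michałek proved that the phylogenetic model of a permutation group $G$ is pseudo-toric on every tree if $G$ has a normal abelian subgroup acting freely and transitively. We give a half-page proof that uses only the spectral theorem for commuting normal matrices. It needs no Fourier transform, no dimension count and no induction on the tree. It also proves more: it is enough that the $G$-invariant matrices commute.

## 1. Introduction

### The model

Let $A$ be a finite nonempty set, let $W=\mathbb C^A$, and let $G\le \mathrm{Sym}(A)$. A matrix whose rows and columns are indexed by finite $G$-sets is *invariant* if $M(ga,gb)=M(a,b)$ for all $g,a,b$. Products and conjugate transposes of invariant matrices are invariant. Let $\widehat W$ be the algebra of invariant $A\times A$ matrices. Equivalently, $\widehat W$ consists of the matrices that commute with the action of $G$ on $W$.

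Let $T=(V,E)$ be a finite tree with oriented edges and leaf set $L$. The vertex degrees are arbitrary. Place a matrix $M_e\in\widehat W$ on each edge. A *state* of $T$, or of a subtree, is a map $x$ from its vertices to $A$. The *weight* of $x$ is the product of $M_e(x_u,x_v)$ over the edges $e=(u,v)$ of that tree. Summing the weights of all states with given values on the leaves defines a tensor $\Phi(M)\in W^{\otimes L}=\mathbb C^{A^L}$:

$$
\Phi(M)(y)=\sum_{\substack{x\in A^V\\ x|_L=y}}\ \prod_{e=(u,v)\in E}M_e(x_u,x_v),\qquad y\in A^L. \tag{1}
$$

The *algebraic model* $X(T)$ of $(T,W,\widehat W)$ is the Zariski closure in $\mathbb P(W^{\otimes L})$ of the points $[\Phi(M)]$ with $\Phi(M)\neq0$.

A projective variety is *pseudo-toric* (toric, but not necessarily normal) if, in suitable linear coordinates, it is the closure of the image of a map whose nonzero coordinates are monomials.

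**Theorem A** (Michałek [10, Main Theorem]). *If $G$ has a normal abelian subgroup $H$ acting freely and transitively on $A$, then $X(T)$ is pseudo-toric for every tree $T$.*

### Previous work

The known route to Theorem A has two stages.

The first stage treats $G=H$ by evaluating the Fourier transform of (1) over the whole tree. This goes back to Hendy and Penny [9], Evans and Speed [8], and Székely, Steel and Erdős [15]. Sturmfels and Sullivant [13] developed its toric consequences. Bryant [4], for two particular models, and Sumner, Jarvis and Holland [14] gave other derivations of the Fourier formula.

The second stage shows that invariance under the larger group $G$ only sets some Fourier parameters equal. This fails for general submodels [10, Appendix]. Michałek proves it by summing characters of $H$ over conjugation orbits, checking that the resulting matrices are invariant, and comparing two orbit counts to see that they form a basis of $\widehat W$. This is where normality of $H$ is used.

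The idea of these "$G$-models" also appears in [5], and they are treated at length in [12]. Ardiyansyah, Kosta and Kubjas [1] study labelings of an abelian group whose symmetries survive the Fourier transform. In [11, Remark 2.4], Michałek describes $G$-models as the largest class known to him that gives toric varieties.

### What is new

We replace both stages by one matrix identity, equation (2) below, and obtain a stronger theorem.

**Theorem B.** *If $\widehat W$ is commutative, then $X(T)$ is pseudo-toric for every tree $T$.*

*Theorem B implies Theorem A.* Identify $A$ with $H$, written additively and acting by translations. An invariant matrix satisfies $M(a,b)=M(0,b-a)$, so it is a linear combination of the permutation matrices of translations. These commute because $H$ is abelian. ∎

So normality of $H$ is unnecessary. Section 4 shows that Theorem B also applies when there is no subgroup $H$ at all.

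Every earlier proof that I know constructs the monomial coordinates by evaluating the sum (1). The proof below never evaluates it. By multilinearity, $\Phi$ is already a sum of monomials times fixed tensors, and we only check that these tensors are orthogonal. To my knowledge, this proof and Theorem B are new.

The ingredients have precedents. The projections in Step 1 are the primitive idempotents familiar from association schemes [3]. Cutting an edge is the flattening operation, used for equivariant models in [6, 7] to find equations. Step 2 is an analogue of the orthogonality of spin networks with different edge labels [2]. No result from these sources is assumed.

## 2. Proof of Theorem B

**Step 1: a basis of projections.** The algebra $\widehat W$ is commutative and closed under $M\mapsto M^*$, so it consists of commuting normal matrices. By the spectral theorem, $W$ is the orthogonal direct sum of their joint eigenspaces $W_1,\dots,W_r$. Let $P_i$ be the orthogonal projection onto $W_i$.

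Every matrix in $\widehat W$ is a linear combination of the $P_i$. Conversely, $G$ commutes with $\widehat W$ and so preserves every joint eigenspace, which gives $P_i\in\widehat W$. Thus $P_1,\dots,P_r$ is a basis of $\widehat W$, with $P_i^*=P_i$ and $P_iP_j=0$ for $i\ne j$.

For a colouring $c:E\to\{1,\dots,r\}$, let $\Phi_c$ be the tensor (1) with $M_e=P_{c(e)}$ for all $e$.

**Step 2: different colourings give orthogonal tensors.** Suppose that $c(e)\ne d(e)$ for some edge $e=(u,v)$. Deleting $e$ leaves two subtrees $T'\ni u$ and $T''\ni v$, and splits $L$ into $L'$ and $L''$. View tensors as $A^{L'}\times A^{L''}$ matrices. Grouping the terms of (1) by the values of $x_u$ and $x_v$ gives

$$
\Phi_c=B_c\,P_{c(e)}\,C_c .
$$

Here $B_c(y,a)$ is the total weight of the states of $T'$ with $x|_{L'}=y$ and $x_u=a$. Likewise, $C_c(b,z)$ is the total weight of the states of $T''$ with $x_v=b$ and $x|_{L''}=z$.

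Replacing a state $x$ by $gx$ preserves its weight, so $C_c$ and $C_d$ are invariant. Hence the $A\times A$ matrix $C_cC_d^*$ lies in $\widehat W$, and so it commutes with $P_{c(e)}$. Since $P_{c(e)}P_{d(e)}=0$, we get

$$
\Phi_c\Phi_d^*=B_c\,P_{c(e)}\,(C_cC_d^*)\,P_{d(e)}\,B_d^*=0. \tag{2}
$$

Taking the trace shows that $\Phi_c$ and $\Phi_d$ are orthogonal for the standard Hermitian inner product.

**Step 3: expand.** Write $M_e=\sum_i t_{e,i}P_i$, where the $t_{e,i}$ range freely over $\mathbb C$. Since (1) is linear in each $M_e$,

$$
\Phi(M)=\sum_c\Big(\prod_{e\in E}t_{e,c(e)}\Big)\Phi_c . \tag{3}
$$

By Step 2, the nonzero $\Phi_c$ are linearly independent. Extend them to a basis of $W^{\otimes L}$. In this basis, every coordinate of $\Phi(M)$ is a monomial in the $t_{e,i}$ or is identically zero. ∎

This completes the proofs of Theorems A and B. The next two sections are supplements.

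## 3. Recovering the polytope

By (3), the polytope of $X(T)$ is the convex hull of the exponent vectors of the colourings with $\Phi_c\ne0$. We check that this agrees with Michałek's explicit description, and that the usual Fourier coordinates are monomial too.

Let $H\le G$ be abelian and act freely and transitively. Identify $A$ with $H$ and put $n=|A|$. For an assignment $\chi=(\chi_e)_{e\in E}$ of characters of $H$ to the edges, put

$$
\partial_v\chi=\prod_{e\text{ leaving }v}\chi_e\ \prod_{e\text{ entering }v}\chi_e^{-1}.
$$

Following [10], call $\chi$ a *network* if $\partial_v\chi$ is trivial for every $v\notin L$.

The characters form an orthogonal basis of $W$. They are eigenvectors of all translations, and hence of all matrices in $\widehat W$. So each $W_i$ is spanned by a set $S_i$ of characters. Say that $\chi$ *lifts* $c$ if $\chi_e\in S_{c(e)}$ for all $e$.

**Proposition.**

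1. *The tensor $\Phi_c$ is nonzero if and only if some network lifts $c$.*
2. *In the basis of $W^{\otimes L}$ formed by the tensor products of characters, scaled by $n^{1-|L|}$, every coordinate of $\Phi(M)$ is a monomial or zero.*
3. *If $H$ is normal in $G$, the sets $S_i$ are the orbits of $G$ acting on the characters by conjugation.*

*Proof.* Substitute $P_i(a,b)=\frac1n\sum_{\psi\in S_i}\psi(a)\psi(b)^{-1}$ into (1). For each assignment $\chi$ lifting $c$, the factor depending on $x_v$ is $(\partial_v\chi)(x_v)$. For $v\notin L$, its sum over $x_v$ is $n$ if $\partial_v\chi$ is trivial, and $0$ otherwise. Since $|V|-|E|=1$,

$$
\Phi_c=n^{1-|L|}\sum_{\text{networks }\chi\text{ lifting }c}\ \bigotimes_{l\in L}\partial_l\chi . \tag{4}
$$

Each tensor product in (4) takes the value $1$ at $(0,\dots,0)$. This proves part 1.

In the notation of Step 2, a network satisfies $\chi_e=\prod_{w\in T'}\partial_w\chi=\prod_{l\in L'}\partial_l\chi$. So different networks give different basis tensors in (4). Each network lifts exactly one colouring, so substituting (4) into (3) proves part 2.

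For part 3, write $G=HG_0$, where $G_0$ is the stabilizer of $0$. For $g\in G_0$, the conjugate by $g$ of translation by $h$ is a translation sending $0$ to $g(h)$. So the action of $G_0$ on $A=H$ is the conjugation action, and it permutes the characters. A matrix commutes with $H$ exactly when it is diagonal in the basis of characters. It then commutes with $G_0$ exactly when its diagonal entries are constant on the $G_0$-orbits. These are also the $G$-orbits, because $H$ acts trivially on itself by conjugation. ∎

Parts 1 and 3 give the polytope of [10, Section 4]: list the networks and replace each character by its orbit.

## 4. Toric models without an abelian group

By Schur's lemma, $\widehat W$ is commutative exactly when the representation $W$ of $G$ is multiplicity-free. Theorem B therefore covers every multiplicity-free permutation group.

For example, let the symmetric group on $m$ letters act on the set $A$ of $k$-element subsets. Any two such subsets are interchanged by some permutation, so every invariant matrix is symmetric. Hence $MN=(MN)^{\mathsf T}=NM$ for all $M,N\in\widehat W$, and the model is pseudo-toric on every tree.

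For $m=5$ and $k=2$, the algebra $\widehat W$ contains the adjacency matrix of the Petersen graph. Suppose that this matrix were invariant under an abelian group acting freely and transitively on $A$, and identify $A$ with that group. Among the three neighbours of $0$, choose $s$ and $t$ with $t\ne\pm s$. Then $0,\ s,\ s+t,\ t$ is a 4-cycle, but the Petersen graph has none. So the transition matrices of this toric model do not all lie in any abelian group-based model, and Theorem B is strictly more general than Theorem A.
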